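\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corollary}[lem]{Corollary}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\detF}{\det\nolimits_F}

\begin{document}
\title[Determinants and reflection operators]
{\bf Regularized determinants on manifolds with a long neck, reflection
operators and Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_r$ be obtained from a compact Riemannian manifold by inserting a cylinder
$[-r,r]\times Y$ along a separating hypersurface $Y$. J.~M\"uller and
W.~M\"uller determined the behaviour as $r\to\infty$ of the regularized
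determinant of a Laplace type operator on $M_r$, in the invertible case and for
Bochner-Laplace operators. We give a short proof of their theorem. An exact
formula expresses the determinant through one Laurent coefficient of a Fredholm
determinant on $Y$, and Cauchy's formula on the circle of radius $1/r$ evaluates
this coefficient. No gluing theorem for determinants is assumed. Their gluing
formula for relative determinants and their adiabatic decomposition formulas
follow from the same identity.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we give a short proof of the theorems of J.~M\"uller and
W.~M\"uller \cite{MM} on regularized determinants under analytic surgery. When a
collar of a separating hypersurface is stretched, the manifold breaks up into two
manifolds with cylindrical ends. The main result of \cite{MM} gives the leading
term of the determinant in terms of the relative determinants and the scattering
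matrices of these two manifolds. We prove it under the original hypotheses,
together with the gluing formula for relative determinants on which the original
proof rests. Statements of \cite{MM} are numbered as in the arXiv version.

We now describe the results. A Laplace type operator is a symmetric nonnegative
differential operator on a Hermitian vector bundle with principal symbol
$|\xi|^2\Id$. Bundles are omitted from the notation, a subscript $D$ stands for
Dirichlet boundary conditions, and zero eigenvalues are left out of zeta functions
and regularized determinants. Fix a Laplace type operator $\Delta_Y$ on a closed
manifold $Y$. Let $\zeta_Y(s)$ be its zeta function, and put
$$h_Y=\dim\ker\Delta_Y,\qquad
\xi_Y(s)=\frac{\Gamma(s-1/2)}{\sqrt\pi\,\Gamma(s)}\,\zeta_Y(s-1/2).$$

By a {\it piece} we mean a compact Riemannian manifold $M$ with boundary $Y$,
carrying a Laplace type operator $\Delta$, such that on a collar of $Y$ all
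structures are products and $\Delta=-\partial_u^2+\Delta_Y$. Further boundary
components, with Dirichlet conditions, are allowed. If a cylinder is attached
along $Y$, we extend $\Delta$ by the same formula. As in \cite{MM}, the extended
operators are assumed to be of Laplace type, and in particular nonnegative.

Let $Z=\R^+\times Y$ and $X=M\cup_YZ$, and let $\Delta_0=\Delta_{Z,D}$. We write
$\det(\Delta,\Delta_0)$ for the relative determinant \cite{Mu1} of the operator
$\Delta$ on $X$; its definition is recalled in Section 4. A bounded solution of
$\Delta\varphi=0$ on $X$ converges as $u\to\infty$ to an element of
$\ker\Delta_Y$. These limiting values form a subspace $V^+$. The scattering matrix
at energy zero, $S(0)$, is the involution of $\ker\Delta_Y$ which equals $+1$ on
$V^+$ and $-1$ on the orthogonal complement $V^-$ (see \cite{Mu2}, or the remark
after Lemma \ref{l4.1}).

Let $\varphi_1,\dots,\varphi_k$ be an orthonormal basis of the $L^2$-kernel
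$\ker\Delta$. Let $\varphi_{k+1},\dots,\varphi_{k+l}$ be bounded solutions whose
limiting values form an orthonormal basis of $V^+$. Let $A$ be the Gram matrix of
the sections $\psi_j=\varphi_j|_Y$ in $L^2(Y)$. Its determinant does not depend on
these choices. Finally, if $\Delta_{M,D}$ is invertible, let $R$ be the sum of
$\sqrt{\Delta_Y}$ and the Dirichlet-to-Neumann operator of $M$. The first result is
\cite[Theorem 1.1]{MM}, which was also found by Loya and Park \cite{LP}.

\begin{theo}\label{th1.1}
If $\Delta_{M,D}$ is invertible, then
$$\frac{\det(\Delta,\Delta_0)}{\det\Delta_{M,D}}
=2^{-\zeta_Y(0)-h_Y}\,\frac{\det R}{\det A}.$$
Here it suffices that the product structure holds on $Z$.
\end{theo}

Now let $M_1$ and $M_2$ be connected pieces. Put
$$M_{i,r}=M_i\cup_Y([0,r]\times Y),\qquad M_r=M_{1,r}\cup_YM_{2,r},\qquad
M_{i,\infty}=M_i\cup_YZ.$$
Let $\Delta_{M_r}$ and $\Delta_{i,\infty}$ be the operators on $M_r$ and
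$M_{i,\infty}$, and let $k_i$, $l_i$, $V_i^\pm$ and $S_i(0)$ be the above data for
$M_{i,\infty}$. Put
$$h_{12}=\dim(V_1^+\cap V_2^+),\qquad h=l_1+l_2-2h_{12}.$$
A vector is fixed by $S_1(0)S_2(0)$ exactly when its projections to $V_1^+$ and
$V_2^+$ agree. So the fixed space is $(V_1^+\cap V_2^+)\oplus(V_1^-\cap V_2^-)$.
Its dimension is $h_Y-h$, because $V_1^-\cap V_2^-=(V_1^++V_2^+)^\perp$. Let
$C_{12}$ be the restriction of the unitary operator $S_1(0)S_2(0)$ to the
orthogonal complement of the fixed space, which has dimension $h$. The main theorem
combines Theorems 1.2 and 1.6 of \cite{MM}.

\begin{theo}\label{th1.2}
Suppose that one of the following conditions holds.
\begin{enumerate}
\item[(a)] $\ker\Delta_Y=\{0\}$ and $\ker\Delta_{i,\infty}=\{0\}$ for $i=1,2$.
\item[(b)] $\Delta=\nabla^*\nabla$ for a metric connection $\nabla$ which is a
product near $Y$.
\end{enumerate}
Then, as $r\to\infty$,
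\begin{equation}\label{1.1}
\begin{split}
r^{h-h_Y}e^{r\xi_Y'(0)}\det\Delta_{M_r}
={}&2^{2h_Y-h}(\det\Delta_Y)^{-1/2}\det\bigl((\Id-C_{12})/2\bigr)\\
&\cdot\prod_{i=1}^2\det(\Delta_{i,\infty},\Delta_0)+O(r^{-1}).
\end{split}
\end{equation}
In case {\rm(a)}, where $h=h_Y=0$, the operator $\Delta_{M_r}$ is invertible for
large $r$.
\end{theo}

The two cases need no separate treatment. Each is an instance of the following
statement.

\begin{theo}\label{th1.3}
Let $\Delta_{M_1,D}$ and $\Delta_{M_2,D}$ be invertible and put $q=k_1+k_2+h_{12}$.
Then $\dim\ker\Delta_{M_r}\le q$ for large $r$, and \eqref{1.1} holds as
$r\to\infty$ through those values for which $\dim\ker\Delta_{M_r}=q$.
\end{theo}

We also obtain the remaining results stated in the introduction of \cite{MM},
namely Proposition 1.4, its analogue for Bochner-Laplace operators, Corollary 1.5
and Theorem 1.7. (Corollary 1.3 there is case (a) for $\Delta+\lambda$.)

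\begin{corollary}\label{c1.4}
If $\ker\Delta_{i,\infty}=\{0\}$, then $\Delta_{M_{i,r},D}$ is invertible for large
$r$ and
\begin{equation}\label{1.2}
\lim_{r\to\infty}r^{l_i-h_Y}e^{r\xi_Y'(0)/2}\det\Delta_{M_{i,r},D}
=2^{h_Y}(\det\Delta_Y)^{-1/2}\det(\Delta_{i,\infty},\Delta_0).
\end{equation}
In both cases of Theorem \ref{th1.2} this applies to $i=1,2$, and
\begin{equation}\label{1.3}
\lim_{r\to\infty}\frac{r^{h_Y-2h_{12}}\det\Delta_{M_r}}
{\det\Delta_{M_{1,r},D}\,\det\Delta_{M_{2,r},D}}
=2^{-h}(\det\Delta_Y)^{1/2}\det\bigl((\Id-C_{12})/2\bigr).
\end{equation}
\end{corollary}

\noindent{\bf Remark.} The proof in \cite{MM} starts from the gluing theorems of
Burghelea, Friedlander and Kappeler \cite{BFK} and of Carron \cite{Ca}, including
the values of their local constants. It then uses the spectral shift function, the
spectral resolution of $\Delta_{i,\infty}$, the determinant of a finite cylinder, a
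block analysis of a Dirichlet-to-Neumann operator on $Y\sqcup Y$, and a matrix
computation which produces $C_{12}$. None of these steps occurs below. Formula
\eqref{1.3} is due to Park and Wojciechowski \cite{PW} when there are no
exponentially small eigenvalues; see also Lee \cite{Le}. The proof in \cite{PW}
matches the small eigenvalues of $\Delta_{M_r}$ with those of a model operator.
Puchol, Zhang and Zhu \cite{PZZ} proceed similarly for Hodge Laplacians, which
Hassell \cite{Ha} had treated with the surgery calculus. We need no information on
the small nonzero eigenvalues. Kirsten and Loya \cite{KL} reproved case (a) with
the $b$-calculus; their argument requires $\ker\Delta_Y=\{0\}$.

Next we explain the proof. For $\kappa>0$, each half $M_{i,r}$ reflects solutions
of $(\Delta+\kappa^2)\varphi=0$ by a smoothing operator $T_i$ on $Y$. We compare
$M_r\sqcup(\R\times Y)$ with $M_{1,\infty}\sqcup M_{2,\infty}$. Both are assembled
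from the same four halves, so all local terms cancel, and the quotient of their
determinants is the Fredholm determinant
$$F_r(\kappa)=\detF(\Id-T_1T_2).$$
This is Proposition \ref{p3.1}. Taking $M_2$ empty and letting $\kappa\to0$ gives
Theorem \ref{th1.1}. In general, letting $\kappa\to0$ expresses $\det\Delta_{M_r}$
through the leading Laurent coefficient of $F_r$. We compute this coefficient on
the circle $|\kappa|=1/r$. There only $\ker\Delta_Y$ contributes, and $F_r(z/r)$
converges to $\det(\Id-e^{-4z}S_1(0)S_2(0))$. The constant in \eqref{1.1} comes
from the first nonzero Taylor coefficient of this function.

Several of these ideas have been used before. Differentiating in the spectral
parameter and fixing the constant at infinity is the method of \cite{BFK}, which
builds on Forman \cite{Fo}. The reduction to traces of smoothing operators on $Y$
appears in \cite{LP} and \cite{KL}. Determinants of the form $\detF(\Id-T_1T_2)$
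are familiar from the Casimir effect \cite{KK}, and Proposition \ref{p3.1} is an
analogue for cylinders of the relative trace formula for obstacles of Hanisch,
Strohmaier and Waters \cite{HSW}. The zeros of the limit function above describe
the small eigenvalues in \cite{PW}, following \cite{Mu2}. What is added here is the
use of Cauchy's formula on a shrinking circle, and the derivation of all the
results from one identity.

Besides the definitions of the determinants, we use standard facts on elliptic
boundary problems \cite{Ta}, the off-diagonal heat kernel estimate \cite{CGT}, and
elementary properties of Fredholm determinants \cite[Chapter 3]{Si}. The trace norm
and the Hilbert-Schmidt norm are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.

\section{Dirichlet-to-Neumann and reflection operators}

Let $\kappa>0$, $\lambda=\kappa^2$ and $B=(\Delta_Y+\lambda)^{1/2}$. A dot denotes
$d/d\lambda$. Let $W$ be a piece or the half-cylinder $Z$, and put
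$G_W=(\Delta_{W,D}+\lambda)^{-1}$. For $f\in C^\infty(Y)$ let $K_Wf$ be the
$L^2$-solution of $(\Delta+\lambda)\varphi=0$ on $W$ with $\varphi|_Y=f$. Put
$Q_W=\partial_\nu K_W$, where $\partial_\nu$ is the outward normal derivative at
$Y$. This Dirichlet-to-Neumann operator is a selfadjoint pseudodifferential
operator with principal symbol $|\xi|\Id$. For the half-cylinder, $K_Zf=e^{-uB}f$
and $Q_Z=B$.

Green's formula gives $K_W^*=-\partial_\nu G_W$, so $K_W\colon L^2(Y)\to L^2(W)$ is
bounded. Differentiating the Dirichlet problem gives $\dot K_W=-G_WK_W$. Hence
\begin{equation}\label{2.1}
\dot Q_W=K_W^*K_W.
\end{equation}
On a product collar $(-2\epsilon,0]\times Y$ of $W$, the section
$w=(\partial_u-B)K_Wf$ satisfies $(\partial_u+B)w=0$. Therefore
\begin{equation}\label{2.2}
(Q_W-B)f=w(0)=e^{-\epsilon B}w(-\epsilon).
\end{equation}
So $Q_W-B$ is a smoothing operator, as was shown differently in
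\cite[Theorem 2.1]{Le}, and it depends analytically on $\kappa$.

Let $W'$ be a second piece or a copy of $Z$, and suppose that the operator
$\Delta$ on $W\cup_YW'$ is nonnegative. Let $1_W$ be the characteristic function of
$W$.

\begin{lem}\label{l2.1}
The operator $Q_W+Q_{W'}$ is positive and invertible, and its inverse stays bounded
as $\lambda\to\infty$. On $L^2(W)$ we have
\begin{equation}\label{2.3}
1_W(\Delta+\lambda)^{-1}1_W=G_W+K_W(Q_W+Q_{W'})^{-1}K_W^*.
\end{equation}
\end{lem}
\begin{proof}
By Green's formula, $\langle(Q_W+Q_{W'})f,f\rangle$ is the value of the quadratic
form of $\Delta+\lambda$ on the $H^1$-section $(K_Wf,K_{W'}f)$. So the elliptic
operator $Q_W+Q_{W'}$ is positive, and hence invertible. By \eqref{2.1} it
increases with $\lambda$. Let $g$ be supported in $W$ and let $f$ be the
restriction of $(\Delta+\lambda)^{-1}g$ to $Y$. Then $(\Delta+\lambda)^{-1}g$ equals
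$G_Wg+K_Wf$ on $W$ and $K_{W'}f$ on $W'$. The two outward normal derivatives add up
to zero, that is, $(Q_W+Q_{W'})f=K_W^*g$.
\end{proof}

For a piece $M$ put $R(\kappa)=Q_M+B$, and define the {\it reflection operator} by
\begin{equation}\label{2.4}
\cS_M=2R(\kappa)^{-1}B-\Id.
\end{equation}
It is convenient to admit the {\it empty piece} as well. Attaching a cylinder to it
means imposing the Dirichlet condition at $u=0$. For the empty piece we put
$\cS_M=-\Id$. Its operator on $X=Z$ is $\Delta_0$, so its relative determinant is
$1$, and $k=l=0$, $S(0)=-\Id$.

\begin{lem}\label{l2.2}
For $r>0$ the reflection operator of $M\cup_Y([0,r]\times Y)$ is
$T=e^{-rB}\cS_Me^{-rB}$. Moreover $\|T\|_1\to0$ as $\lambda\to\infty$.
\end{lem}
\begin{proof}
Let $f$ be a finite sum of eigensections of $\Delta_Y$. The equation $g=\cS_Mf$ is
equivalent to $Q_M(f+g)=B(f-g)$. It says that the section $e^{uB}f+e^{-uB}g$ on $Z$
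extends to a solution of $(\Delta+\lambda)\varphi=0$ on $X$. For the empty piece it
says that this section vanishes at $u=0$. Moving the origin to $u=r$ replaces
$(f,g)$ by $(e^{rB}f,e^{-rB}g)$, which proves the first claim. The second follows
because $R(\kappa)^{-1}$ stays bounded, while $e^{-rB}$ and $Be^{-rB}$ tend to zero
in trace norm.
\end{proof}

\section{The decomposition formula}

Let $M_1$ and $M_2$ be pieces, where $M_2$ may be empty. Put
$$T_i=e^{-rB}\cS_{M_i}e^{-rB},\qquad F_r(\kappa)=\detF(\Id-T_1T_2).$$
Let $\gamma(t)=(4\pi t)^{-1/2}\Tr e^{-t\Delta_Y}$ be the heat trace per unit length
of $\R\times Y$, and let
$$\xi_Y(s,\lambda)=\frac{2}{\Gamma(s)}\int_0^\infty t^{s-1}e^{-t\lambda}\gamma(t)\,dt.$$
This is the function $\xi_Y(s)$ formed with $\Delta_Y+\lambda$ in place of
$\Delta_Y$.

\begin{prop}\label{p3.1}
For all $r>0$ and $\lambda=\kappa^2>0$,
\begin{equation}\label{3.1}
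F_r(\kappa)=\frac{e^{r\xi_Y'(0,\lambda)}\det(\Delta_Y+\lambda)^{1/2}
\det(\Delta_{M_r}+\lambda)}
{\prod_{i=1}^2\det(\Delta_{i,\infty}+\lambda,\Delta_0+\lambda)}.
\end{equation}
\end{prop}
\begin{proof}
We show that both sides tend to $1$ as $\lambda\to\infty$ and that they have the
same logarithmic derivative. For $F_r$ the limit is given by Lemma \ref{l2.2}.

Put $W_0=Z$, $W_1=M_{1,r}$ and $W_2=M_{2,r}$, and write $Q_a$ and $1_a$ for
$Q_{W_a}$ and $1_{W_a}$. Let $\Delta_{ab}$ be the operator on $W_a\cup_YW_b$ and let
$R_{ab}=Q_a+Q_b$. Thus $\Delta_{12}=\Delta_{M_r}$ and
$\Delta_{i0}=\Delta_{i,\infty}$, while $\Delta_{00}$ acts on $\R\times Y$. Define
$$\theta(t)=\sum_{(a,b,c)}\Tr\bigl(1_a(e^{-t\Delta_{ab}}-e^{-t\Delta_{ac}})1_a\bigr),$$
where $(a,b,c)$ runs through $(1,2,0)$, $(2,1,0)$, $(0,0,1)$ and $(0,0,2)$.

In each term the two operators agree on a neighborhood of $W_a$. Let $\chi$ be a
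cutoff function supported in this neighborhood and equal to $1$ near $W_a$. Let
$\eta$ be a compactly supported cutoff function which equals $1$ on the support of
$d\chi$ and vanishes near $W_a$. By Duhamel's formula
$$1_a(e^{-t\Delta_{ab}}-e^{-t\Delta_{ac}})1_a
=\int_0^t\bigl(1_ae^{-(t-s)\Delta_{ac}}\eta\bigr)
\bigl([\Delta,\chi]e^{-s\Delta_{ab}}1_a\bigr)\,ds.$$
We use the standard consequence of finite propagation speed and elliptic regularity
\cite{CGT}: if $D$ is a differential operator with compact support disjoint from
$W_a$ and from the boundary, then $\|De^{-s\Delta_{ab}}1_a\|_2\le Ce^{-\beta/s}$ for
all $s>0$, with some $\beta>0$. Applying it to both factors, we get
\begin{equation}\label{3.2}
\|1_a(e^{-t\Delta_{ab}}-e^{-t\Delta_{ac}})1_a\|_1\le Cte^{-\beta/t},\qquad t>0.
\end{equation}

By the method of images, the heat trace density of $\Delta_0$ in the variable $u$
is $\gamma(t)(1-e^{-u^2/t})$. Integrating the heat kernels over the diagonal and
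splitting the integral at $u=r$, we obtain
\begin{equation}\label{3.3}
\begin{split}
\Tr(e^{-t\Delta_{i,\infty}}-e^{-t\Delta_0})
={}&\Tr(1_ie^{-t\Delta_{i0}}1_i)
+\Tr\bigl(1_0(e^{-t\Delta_{0i}}-e^{-t\Delta_{00}})1_0\bigr)\\
&-r\gamma(t)+\tfrac14\Tr e^{-t\Delta_Y}.
\end{split}
\end{equation}
Hence
$$\theta(t)=\Tr e^{-t\Delta_{M_r}}
-\sum_{i=1}^2\Tr(e^{-t\Delta_{i,\infty}}-e^{-t\Delta_0})
-2r\gamma(t)+\tfrac12\Tr e^{-t\Delta_Y}.$$
By \eqref{3.2} the Mellin transform of $e^{-t\lambda}\theta(t)$ is entire. So the
logarithm of the right hand side of \eqref{3.1} equals
$-\int_0^\infty e^{-t\lambda}\theta(t)\,dt/t$, which tends to $0$ as
$\lambda\to\infty$.

Its derivative is the Laplace transform of $\theta$, and by \eqref{3.2} this may be
taken under the trace. The operators $R_{ab}^{-1}-R_{ac}^{-1}$ are smoothing by
\eqref{2.2}. So \eqref{2.3} and \eqref{2.1} give
\begin{equation}\label{3.4}
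\begin{split}
\int_0^\infty e^{-t\lambda}\theta(t)\,dt
&=\sum_{(a,b,c)}\Tr\bigl(\dot Q_a(R_{ab}^{-1}-R_{ac}^{-1})\bigr)\\
&=\Tr\bigl(\dot R_{12}R_{12}^{-1}-\dot R_{10}R_{10}^{-1}
-\dot R_{20}R_{20}^{-1}+\dot R_{00}R_{00}^{-1}\bigr).
\end{split}
\end{equation}
Put $D_{ab}=R_{00}^{-1}R_{ab}$. Then $D_{ab}-\Id$ is smoothing, and the logarithmic
derivative of $\detF D_{ab}$ is
$$\Tr(\dot D_{ab}D_{ab}^{-1})=\Tr(\dot R_{ab}R_{ab}^{-1}-\dot R_{00}R_{00}^{-1}).$$
Thus \eqref{3.4} is the logarithmic derivative of
$\detF(D_{10}^{-1}D_{12}D_{20}^{-1})$. Now $D_{12}=D_{10}+D_{20}-\Id$, and
$D_{i0}^{-1}=\Id+T_i$ by Lemma \ref{l2.2}. Therefore
\[
D_{10}^{-1}D_{12}D_{20}^{-1}=(\Id+T_2)+(\Id+T_1)-(\Id+T_1)(\Id+T_2)=\Id-T_1T_2.
\qedhere
\]
\end{proof}

\section{Expansions at energy zero}

We first recall the definition of the relative determinant \cite{Mu1}. The function
$\vartheta(t)=\Tr(e^{-t\Delta}-e^{-t\Delta_0})$ has an asymptotic expansion in
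powers of $t$ as $t\to0$, and $\vartheta(t)=b+O(t^{-\rho})$ as $t\to\infty$, for
some constants $b$ and $\rho>0$. We do not need to know $b$. One puts
$$\zeta(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}(\vartheta(t)-b)\,dt,\qquad
\det(\Delta,\Delta_0)=e^{-\zeta'(0)},$$
where the integrals over $(0,1]$ and $[1,\infty)$ are continued to $s=0$
separately. The zeta function of the pair $(\Delta+\lambda,\Delta_0+\lambda)$ is
obtained by inserting $e^{-t\lambda}$ in this integral and adding $b\lambda^{-s}$.
After subtracting finitely many terms of the expansion at $t=0$, dominated
convergence gives
\begin{equation}\label{4.1}
\det(\Delta+\lambda,\Delta_0+\lambda)\sim\lambda^b\det(\Delta,\Delta_0),
\qquad\lambda\to0+.
\end{equation}
In the same way $\det(H+\lambda)\sim\lambda^{\dim\ker H}\det H$ for a Laplace type
operator $H$ on a compact manifold. Also $\xi_Y'(0,\lambda)\to\xi_Y'(0)$, since
$\ker\Delta_Y$ contributes $-2h_Y\kappa$ to $\xi_Y'(0,\lambda)$.

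Next let $M$ be a piece for which $\Delta_{M,D}$ is invertible. Let $P$ and $P^+$
be the orthogonal projections onto $\ker\Delta_Y$ and $V^+$, and let
$P^\perp=\Id-P$. The operators $K_M$, $Q_M$ and
$$B=\kappa P+(\Delta_Y+\kappa^2)^{1/2}P^\perp$$
extend holomorphically to a disc $|\kappa|<\delta$. By \eqref{2.2}, $Q_M-B$ is
holomorphic there in trace norm. We have $R=R(0)$, and $R\ge0$ by Lemma
\ref{l2.1}. By \eqref{2.1}, $L=R(\kappa)-R$ is a holomorphic family of bounded
operators with
\begin{equation}\label{4.2}
L=\kappa P+\kappa^2J+O(\kappa^4),\qquad
J=K_M^*K_M\big|_{\kappa=0}+\tfrac12\Delta_Y^{-1/2}P^\perp.
\end{equation}

At $\kappa=0$, the bounded solutions on $M$ and on $Z$ with boundary value $f$ are
$K_Mf$ and $e^{-u\sqrt{\Delta_Y}}f$. They form a solution on $X$ exactly when
$Rf=0$. The limiting value of this solution is $Pf$. If $Pf=0$, the square of its
$L^2$-norm is $\langle Jf,f\rangle$. Hence $\psi_1,\dots,\psi_{k+l}$ is a basis of
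$\ker R$, and
\begin{equation}\label{4.3}
\begin{gathered}
P\psi_i=0\quad\text{and}\quad\langle J\psi_i,\psi_j\rangle=\delta_{ij}
\quad\text{for }i,j\le k,\\
P\psi_{k+1},\dots,P\psi_{k+l}\ \text{ is an orthonormal basis of }V^+.
\end{gathered}
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\ker R$. If $\delta$ is small enough,
the operators
$$U=(R(\kappa)+\Pi)^{-1},\qquad m=(\Pi-\Pi U\Pi)|_{\ker R}$$
are holomorphic for $|\kappa|<\delta$.

\begin{lem}\label{l4.1}
As $\kappa\to0+$, we have $\det m\sim\kappa^{2k+l}/\det A$. Near $\kappa=0$, the
operator $R(\kappa)^{-1}$ is the sum of $U$ and a meromorphic family of rank at
most $k+l$. The operator $P\cS_MP$ is holomorphic at $\kappa=0$ with value $S(0)P$.
\end{lem}
\begin{proof}
From $U^{-1}=R+\Pi+L$ we get $U\Pi=\Pi-UL\Pi$ and $\Pi U=\Pi-\Pi LU$. So
$m=\Pi(L-LUL)\Pi$ on $\ker R$. For $\kappa>0$ define $\Psi\colon\C^{k+l}\to\ker R$
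by
$$\Psi e_j=\kappa^{-1}\psi_j\quad(j\le k),\qquad
\Psi e_j=\kappa^{-1/2}\psi_j\quad(j>k).$$
By \eqref{4.2} and \eqref{4.3}, $L\Psi\to0$ and $\Psi^*L\Psi\to\Id$ as
$\kappa\to0+$. Hence $\Psi^*m\Psi\to\Id$. Since
$\det(\Psi^*\Psi)=\kappa^{-2k-l}\det A$, the first claim follows.

In particular $m^{-1}$ is meromorphic. Inverting $R(\kappa)=(\Id-\Pi U)U^{-1}$
gives
$$R(\kappa)^{-1}=U+Um^{-1}\Pi U,$$
which is the second claim. For $\kappa>0$ the last term equals
$U\Psi(\Psi^*m\Psi)^{-1}(U\Psi)^*$, and $U\Psi=\Psi+o(1)$. By \eqref{4.3},
$\kappa^{1/2}P\Psi$ is a partial isometry with range $V^+$. Therefore
$\kappa PR(\kappa)^{-1}P\to P^+$ as $\kappa\to0+$. So the meromorphic function
$P\cS_MP=2\kappa PR(\kappa)^{-1}P-P$ has no pole at $0$, and its value there is
$2P^+-P=S(0)P$.
\end{proof}

\noindent{\bf Remark.} For $\phi\in\ker\Delta_Y$, the section
$e^{u\kappa}\phi+e^{-uB}\cS_M\phi$ extends to a generalized eigensection on $X$.
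Thus $P\cS_MP$ is the scattering matrix of \cite{Mu2} at energy $-\kappa^2$, and
the lemma proves the description of $S(0)$ given in the introduction.

\section{Proof of Theorem \ref{th1.1}}

Using the collar, write $M=M_1\cup_Y([0,2r]\times Y)$ with a piece $M_1$ and a small
$r>0$. Apply Proposition \ref{p3.1} with $M_2$ empty. Then
$\Delta_{M_r}=\Delta_{M,D}$ and $T_2=-e^{-2rB}$, and by Lemma \ref{l2.2}
$$F_r(\kappa)=\detF(\Id+e^{-rB}T_1e^{-rB})=\detF(\Id+\cS_M)
=\detF\bigl(2R(\kappa)^{-1}B\bigr).$$
As in \eqref{3.3}, the relative heat trace for $M$ exceeds the one for $M_1$ by
$2r\gamma(t)$. So
\begin{equation}\label{5.1}
\det(\Delta+\lambda,\Delta_0+\lambda)
=e^{-r\xi_Y'(0,\lambda)}\det(\Delta_{1,\infty}+\lambda,\Delta_0+\lambda).
\end{equation}
Put $\widetilde B=P+BP^\perp$. We have $R(\kappa)=(R(\kappa)+\Pi)(\Id-U\Pi)$ and
$\detF(\Id-U\Pi)=\det m$. Hence, for small $\kappa>0$, \eqref{3.1} becomes
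\begin{equation}\label{5.2}
\begin{split}
\frac{\det(\Delta+\lambda,\Delta_0+\lambda)}{\det(\Delta_{M,D}+\lambda)}
&=\det(\Delta_Y+\lambda)^{1/2}\detF\bigl((2B)^{-1}R(\kappa)\bigr)\\
&=\frac{\det(\Delta_Y+\lambda)^{1/2}}{\kappa^{h_Y}}
\detF\bigl((2\widetilde B)^{-1}(R(\kappa)+\Pi)\bigr)\det m.
\end{split}
\end{equation}

Let $\kappa\to0+$. The first factor tends to $(\det\Delta_Y)^{1/2}$. Since $Q_M-B$
is continuous in trace norm, the second tends to $\detF(H_0^{-1}H_1)$, where
$$H_0=2(\sqrt{\Delta_Y}+P),\qquad H_1=R+\Pi.$$
These are positive elliptic operators whose difference is smoothing. Along the
segment $H_\tau=H_0+\tau(H_1-H_0)$, both $\log\det H_\tau$ and
$\log\detF(H_0^{-1}H_\tau)$ have the derivative $\Tr((H_1-H_0)H_\tau^{-1})$. Thus
$$\detF(H_0^{-1}H_1)=\frac{\det H_1}{\det H_0}
=\frac{\det R}{2^{\zeta_Y(0)+h_Y}(\det\Delta_Y)^{1/2}}.$$
The third factor is given by Lemma \ref{l4.1}. So \eqref{5.2} is asymptotic to
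$\kappa^{2k+l}\,2^{-\zeta_Y(0)-h_Y}\det R/\det A$. Comparison with \eqref{4.1}
proves the formula of Theorem \ref{th1.1}. It also shows that $2b=2k+l$, that is,
\begin{equation}\label{5.3}
\det(\Delta+\kappa^2,\Delta_0+\kappa^2)\sim\kappa^{2k+l}\det(\Delta,\Delta_0),
\qquad\kappa\to0+.
\end{equation}

Finally, suppose that the product structure is given only on $Z$. Apply the result
to $M\cup_Y([0,\epsilon]\times Y)$ and let $\epsilon\to0$. After identifying these
manifolds with $M$, the Dirichlet Laplacians form a smooth family of invertible
elliptic boundary problems for small $\epsilon\ge0$. The operators $R$ form a
smooth elliptic family whose kernels have the constant dimension $k+l$. Hence their
determinants are continuous at $\epsilon=0$. So is $\det A$, and so is the relative
determinant, by \eqref{5.1} and \eqref{4.1}. \qed

\section{Proof of Theorem \ref{th1.3}}

Here again $M_2$ may be empty. Put $q_r=\dim\ker\Delta_{M_r}$ and $d=h_Y-h$. Fix
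$r$ and let $\kappa\to0+$ in \eqref{3.1}. By \eqref{5.3} and the remarks following
\eqref{4.1},
\begin{equation}\label{6.1}
F_r(\kappa)\sim c_r\,\kappa^{d-2(q-q_r)},\qquad
c_r=\frac{e^{r\xi_Y'(0)}(\det\Delta_Y)^{1/2}\det\Delta_{M_r}}
{\prod_{i=1}^2\det(\Delta_{i,\infty},\Delta_0)},
\end{equation}
because $h_Y+2q_r-\sum_i(2k_i+l_i)=d-2(q-q_r)$.

By Lemma \ref{l4.1}, $F_r$ is holomorphic in a punctured disc $0<|\kappa|<\delta$
which does not depend on $r$. It has at most a pole at $0$. Indeed, $T_1T_2$ is
meromorphic, and it differs from a holomorphic trace class family $T'$ by an
operator whose rank is bounded by some $n$. Estimating the determinant by singular
values gives $|F_r|\le(1+\|T_1T_2\|)^ne^{\|T'\|_1}$, which is bounded by a power of
$1/|\kappa|$. So \eqref{6.1} is the leading term of the Laurent series of $F_r$.

Now let $\kappa=z/r$ with $|z|=1$, and let $r\to\infty$. The trace norms of
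$e^{-rB}P^\perp$ and $Be^{-rB}P^\perp$ decay exponentially, whereas the norms of the
operators $R(\kappa)^{-1}$ in \eqref{2.4} grow at most like a power of $r$. Since
$e^{-rB}P=e^{-z}P$, Lemma \ref{l4.1} gives
$$T_i=e^{-2z}P\cS_{M_i}P+O(r^{-1})=e^{-2z}S_i(0)P+O(r^{-1})$$
in trace norm, uniformly in $z$. The Fredholm determinant is Lipschitz continuous
on sets which are bounded in trace norm. Hence
$$F_r(z/r)=(1-e^{-4z})^d\det(\Id-e^{-4z}C_{12})+O(r^{-1}),\qquad|z|=1.$$
Let $a_r$ be the coefficient of $\kappa^d$ in the Laurent series of $F_r$. By
Cauchy's formula
\begin{equation}\label{6.2}
r^{-d}a_r=\frac1{2\pi i}\int_{|z|=1}F_r(z/r)\,\frac{dz}{z^{d+1}}
=4^d\det(\Id-C_{12})+O(r^{-1}).
\end{equation}
As $1$ is not an eigenvalue of $C_{12}$, we have $a_r\ne0$ for large $r$. So the
exponent in \eqref{6.1} is at most $d$, which means that $q_r\le q$. If $q_r=q$,
then $c_r=a_r$. Since
$$4^d\det(\Id-C_{12})=2^{2h_Y-h}\det\bigl((\Id-C_{12})/2\bigr),$$
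equation \eqref{6.2} is then the asserted formula \eqref{1.1}. \qed

\section{Invertible operators and Bochner-Laplace operators}

It remains to check the hypotheses of Theorem \ref{th1.3}. Note first that $k_i=0$
implies that $\Delta_{M_i,D}$ is invertible. Indeed, extend an element of
$\ker\Delta_{M_i,D}$ by zero. The nonnegative quadratic form of $\Delta_{i,\infty}$
vanishes on the extension, which therefore lies in $\ker\Delta_{i,\infty}$.

\begin{proof}[Proof of Theorem \ref{th1.2}]
In case (a) we have $q=0$. By Theorem \ref{th1.3}, $\Delta_{M_r}$ is invertible for
large $r$ and \eqref{1.1} holds.

In case (b), let $\varphi$ be a bounded solution of $\Delta_{i,\infty}\varphi=0$.
Then $\partial_u\varphi$ decays exponentially on $Z$, and
$$\int_{M_{i,r}}|\nabla\varphi|^2
=\int_{\{r\}\times Y}\langle\partial_u\varphi,\varphi\rangle\longrightarrow0,
\qquad r\to\infty.$$
So the bounded solutions are the parallel sections. They have constant length and
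do not depend on $u$. Thus $k_i=0$, and $V_i^+$ consists of the boundary values of
the parallel sections on $M_i$. The kernel of $\Delta_{M_r}$ also consists of the
parallel sections, and restriction to $Y$ identifies it with $V_1^+\cap V_2^+$.
Hence $\dim\ker\Delta_{M_r}=h_{12}=q$ for all $r$, and Theorem \ref{th1.3} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1.4}]
Apply Theorem \ref{th1.3} to $M_i$ and the empty piece, with $r/2$ in place of $r$.
Then $q=0$, $h=l_i$ and $C_{12}=-\Id$. This gives the invertibility of
$\Delta_{M_{i,r},D}$ and \eqref{1.2}. Dividing \eqref{1.1} by the two formulas
\eqref{1.2} gives \eqref{1.3}.
\end{proof}

\end{document}
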